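\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\muq}{\mu_{\mathrm{quot}}}
\newcommand{\muw}{\mu_{\mathrm{FS},w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Gradient Identity and Strict Linear Precision]{A Gradient Identity,
Strict Linear Precision, and B\'ezier Simploids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clarke and Cox showed that a lattice polytope has strict linear precision exactly
when its facet normals add up to zero and the denominator of its toric blending
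functions is constant. They tied this condition to moment maps and to maximum
likelihood estimation. Their proof rests on Huh's classification of varieties of
maximum likelihood degree one. We obtain the equivalence from one logarithmic
derivative, and give short direct proofs of the other parts of their theorem. As an
application, we prove their conjecture that only products of dilated standard
simplices have strict linear precision.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A smooth toric variety $X_P$, defined by a lattice polytope $P\subseteq\R^d$, is both
a quotient of an open set in affine space and a subvariety of projective space. The
first description gives a moment map $\muq$. The second gives a moment map $\muw$ for
each choice of positive weights $w$ on the lattice points of $P$. Clarke and Cox
\cite{CC} found that the two agree precisely when a certain rational map
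$K_w:P\to P$ is the identity, a property called \emph{strict linear precision}. Their
main theorem detects this property, for any lattice polytope, from the denominator
$\beta_w$ of $K_w$ and the sum $n_P$ of the facet normals.

This paper gives an elementary proof of that theorem. The idea can be seen on an
interval.

\begin{example}
For $P=[0,2]$ and $w=(1,\lambda,1)$, we have
\[
\beta_w(p)=(2-p)^2+\lambda p(2-p)+p^2,\qquad
K_w(p)=\frac{\lambda p(2-p)+2p^2}{\beta_w(p)}.
\]
These satisfy
\[
\frac{\beta_w'(p)}{\beta_w(p)}=\Big(\frac1p+\frac1{2-p}\Big)\big(K_w(p)-p\big).
\]
So $K_w$ is the identity if and only if $\beta_w$ is constant, which happens for
$\lambda=2$.
\end{example}

For a general polytope with facet inequalities $h_i(p)=\langle p,n_i\rangle+a_i\ge0$,
the product rule gives
\begin{equation}
\label{key}
\frac{\nabla\beta_w(p)}{\beta_w(p)}-n_P
=\sum_{i}\frac{\langle K_w(p)-p,\,n_i\rangle}{h_i(p)}\,n_i
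\end{equation}
on the interior of $P$ (Proposition~\ref{gradient}). By positivity of the $h_i$, the
right side vanishes only when $K_w(p)=p$. By comparison of degrees, the left side
vanishes identically only when $n_P=0$ and the polynomial $\beta_w$ is constant.
This settles the hard part of the theorem.

Three subjects meet here. We describe the earlier work in each, and what we take
from it.

\medskip

\noindent $\bullet$ {\scshape Symplectic Geometry:}
The map $\muq$ comes from Delzant's construction \cite{delzant}. Guillemin
\cite{guillemin} compared the symplectic forms behind $\muq$ and $\muw$. As Clarke
and Cox noticed, his potential for their difference is
$\log\beta_w-\langle p,n_P\rangle$, up to a rescaling of the weights. This gave them
the implication (2) $\Rightarrow$ (3) below \cite[Cor.~4.12]{CC}, which is the closest
precedent we know for our argument. The left side of \eqref{key} is the gradient of
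that potential, and the matrix $\sum_i n_in_i^{\mathsf T}/h_i$ on the right is the
Hessian of Guillemin's function $\sum_i h_i\log h_i$. However, \eqref{key} requires
neither smoothness nor K\"ahler geometry.

\medskip

\noindent $\bullet$ {\scshape Geometric Modeling:}
Both $\beta_w$ and $K_w$ are due to Krasauskas \cite{krasauskas}, who generalized the
Bernstein polynomials to lattice polytopes. Taking logarithmic derivatives of such
functions is a familiar device; for instance, Tate \cite{tate} defines Bernstein
measures by a differential equation of this kind. Products of dilated standard
simplices, or \emph{B\'ezier simploids}, have strict linear precision. Clarke and Cox
conjectured that there are no other examples \cite[Conj.~4.8]{CC}, and deduced the case
$d=2$ from \cite{GRS}.

\medskip

\noindent $\bullet$ {\scshape Algebraic Statistics:}
The pair $(P,w)$ defines a log-linear model, whose likelihood equations go back to
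Birch \cite{birch}. Garcia-Puente and Sottile \cite{SG} observed that linear precision
solves these equations rationally, so that the maximum likelihood (ML) degree is one.
By a theorem of Huh \cite{huh}, the solution then has the special form of a Horn
parametrization. The proof in \cite{CC} invokes this theorem, shows that minimal Horn
matrices are unique, and compares irreducible factorizations to obtain
(1) $\Rightarrow$ (2). Its converse also passes through Huh's theorem. We need none of
these steps: the Horn parametrization appears at the end, by substitution.

\medskip

Here is the result, in abbreviated form.

\medskip

\noindent{\bf Theorem~\ref{main} (Clarke and Cox).}
{\it Given a full-dimensional lattice polytope $P$ with positive weights $w$, these
two conditions are equivalent:
\begin{enumerate}
\item $P$ has strict linear precision for $w$.
\item $n_P=0$ and $\beta_w$ is a nonzero constant.
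\end{enumerate}
They imply that the ML degree is one, and that the ML estimate comes from an explicit
minimal Horn matrix. For smooth $X_P$, they are also equivalent to
\begin{enumerate}
\item[(3)] $\muq=\muw$.
\end{enumerate}}

\medskip

We know of no earlier proof other than the one in \cite{CC}, and of no earlier proof
of the conjecture. The later paper \cite{DDPS} quotes the theorem and records the
conjecture. What is new here is the proof of (1) $\Leftrightarrow$ (2) and the proof
of the conjecture. The short computations for the remaining parts follow ideas in
\cite{CC} and \cite{SG}, and are given in full. Beyond basic facts about varieties and
tori, we assume only the standard construction of $\muq$, which is needed to state (3).

Section~\ref{momentsection} sets up notation and the two moment maps.
Section~\ref{strictsection} proves \eqref{key}, and Section~\ref{mlsection} derives
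the likelihood equations. The theorem is stated in full and proved in
Section~\ref{mainsection}. Section~\ref{simploidsection}, which is not needed for that
proof, settles the conjecture.

\section{Moment Maps of Smooth Toric Varieties}
\label{momentsection}

Throughout, $P\subseteq\R^d$ is a lattice polytope of dimension $d\ge1$, with interior
$P^\circ$, lattice points $\A=\{m_1,\dots,m_s\}$ and positive weights
$w=(w_1,\dots,w_s)$. Its primitive inward facet normals are $n_1,\dots,n_r$, and
\[
P=\{p\in\R^d\mid h_i(p)\ge0 \text{ for all } i\},\qquad
h_i(p)=\langle p,n_i\rangle+a_i.
\]
The $n_i$ span $\R^d$, and the $m_j$ span it affinely. We put $n_P=\sum_i n_i$ and
$a_P=\sum_i a_i$.

\subsection{The Quotient Moment Map}
Let $\pi:(\C^*)^r\to(\C^*)^d$ be the homomorphism given by
\begin{equation}
\label{pi}
\pi(z)^m=\prod_i z_i^{\langle m,n_i\rangle},\qquad m\in\Z^d.
\end{equation}
Suppose that $X_P$ is smooth. Then $\pi$ extends to the map that presents $X_P$ as a
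quotient of an open subset of $\C^r$ \cite[\S5.1]{cls}. We recall the symplectic form
of this construction \cite{delzant}, \cite[VII.2]{audin}.

The action of $(S^1)^r$ on $\C^r$ has the moment map
$z\mapsto(\frac12|z_i|^2-a_i)_i$. For the subgroup $\Gamma=\ker\pi\cap(S^1)^r$, the
annihilator of the Lie algebra consists of the vectors $(\langle p,n_i\rangle)_i$ with
$p\in\R^d$. So the zero level $Z$ of the moment map of $\Gamma$ is the set of $z$ such
that
\begin{equation}
\label{level}
|z_i|^2=2h_i(p),\qquad i=1,\dots,r,
\end{equation}
for some $p$, necessarily unique and in $P$. The quotient map identifies $Z/\Gamma$
with $X_P$, and $z\mapsto p$ descends to the \emph{quotient moment map}
$\muq:X_P\to P$. It is surjective by \eqref{level}.

\subsection{Weighted Moment Maps}
The \emph{weighted Fubini-Study moment map} is the continuous map $\muw:X_P\to P$ whose
restriction to the dense torus is
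\[
\muw(t)=\frac{\sum_j w_j\,|t^{m_j}|^2\,m_j}{\sum_j w_j\,|t^{m_j}|^2},
\qquad t\in(\C^*)^d.
\]

\section{Strict Linear Precision}
\label{strictsection}

\subsection{Toric Blending Functions}
We drop the smoothness assumption. Following \cite{krasauskas}, set
\[
\beta_j=\prod_i h_i^{\,h_i(m_j)},\qquad
\beta_w=\sum_j w_j\beta_j,\qquad
b_j=\frac{w_j\beta_j}{\beta_w},\qquad
K_w=\sum_j b_j\,m_j.
\]
The $\beta_j$ are polynomials that are nonnegative on $P$ and positive on $P^\circ$.
Also, $\beta_j(p)>0$ when $m_j$ is a vertex of the smallest face containing $p$. Hence
$\beta_w>0$ on $P$, and the \emph{toric blending functions} $b_j$ are continuous on $P$
with sum $1$.

\begin{definition}
The polytope $P$ has \emph{strict linear precision} for $w$ if $K_w(p)=p$ for every
$p\in P$.
\end{definition}

\subsection{The Gradient Identity}

\begin{proposition}
\label{gradient}
Let $p\in P^\circ$ and $v=K_w(p)-p$. Then
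\[
\frac{\nabla\beta_w(p)}{\beta_w(p)}
=n_P+\sum_i\frac{\langle v,n_i\rangle}{h_i(p)}\,n_i.
\]
\end{proposition}

\begin{proof}
The product rule gives $\nabla\beta_j=\beta_j\sum_i h_i(m_j)\,n_i/h_i$. Since each
$h_i$ is affine and $\sum_j b_j=1$, we get
\[
\frac{\nabla\beta_w(p)}{\beta_w(p)}
=\sum_i\frac{\sum_j b_j(p)\,h_i(m_j)}{h_i(p)}\,n_i
=\sum_i\frac{h_i(K_w(p))}{h_i(p)}\,n_i.
\]
Now substitute $h_i(K_w(p))=h_i(p)+\langle v,n_i\rangle$.
\end{proof}

\subsection{Relation to Moment Maps}
The next computation is that of \cite[Prop.~4.10]{CC}.

\begin{lemma}
\label{moment}
If $X_P$ is smooth and $\mathbf w_j=2^{\langle m_j,n_P\rangle}w_j$, then
$\muw=K_{\mathbf w}\circ\muq$.
\end{lemma}

\begin{proof}
By continuity, it is enough to check this at a point $t$ of the torus. Write
$t=\pi(z)$ with $z\in Z\cap(\C^*)^r$, and let $p=\muq(t)$. By \eqref{pi} and
\eqref{level},
\[
w_j\,|t^{m_j}|^2=w_j\prod_i\big(2h_i(p)\big)^{\langle m_j,n_i\rangle}
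=\mathbf w_j\,\beta_j(p)\prod_i h_i(p)^{-a_i}.
\]
The last product does not depend on $j$, so it cancels from $\muw(t)$ and leaves
$K_{\mathbf w}(p)$.
\end{proof}

\section{Maximum Likelihood Degree}
\label{mlsection}

\subsection{The Likelihood Equations}
For $u\in\C^s$, write $u_+=\sum_j u_j$, and when $u_+\ne0$ let
\[
\tau(u)=\frac1{u_+}\sum_j u_j\,m_j\in\C^d.
\]
Let $X_{\A,w}\subseteq\PP^{s-1}$ be the closure of the set of points
$[w_1t^{m_1}:\cdots:w_st^{m_s}]$ with $t\in(\C^*)^d$, and put
\[
Y=Y_{\A,w}=\{x\in(\C^*)^s\mid x_+=1,\ [x]\in X_{\A,w}\}.
\]
The points $[w_jt^{m_j}]_j$ form a translate of a $d$-dimensional subtorus of the torus
of $\PP^{s-1}$, and so are closed in that torus. Thus $Y$ is isomorphic to the open
part of this translate where $x_+\ne0$. In particular, $Y$ is smooth and irreducible
of dimension $d$, and its points are given by
\begin{equation}
\label{theta}
x_j=\frac{w_je^{\langle m_j,\theta\rangle}}{f(\theta)},\qquad
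\theta\in\C^d,\quad f(\theta)=\sum_j w_je^{\langle m_j,\theta\rangle}\ne0,
\end{equation}
with $\theta$ serving as a system of local coordinates.

The \emph{ML degree} of $Y$ is the number of critical points on $Y$ of the
log-likelihood $\Lambda_u(x)=\sum_j u_j\log x_j$, for general $u$. For
$u\in\R_{>0}^s$, the \emph{ML estimate} $L(u)$ is the point of $Y\cap\R_{>0}^s$ where
$\Lambda_u$ is largest. The following facts are classical \cite{birch,DR}.

\begin{lemma}
\label{likelihood}
Let $u_+\ne0$. A point $y\in Y$ is critical for $\Lambda_u$ if and only if
$\tau(y)=\tau(u)$. If this holds and both $u$ and $y$ are positive, then $y=L(u)$.
\end{lemma}

\begin{proof}
By \eqref{theta}, the gradient of $\Lambda_u$ with respect to $\theta$ is
$u_+(\tau(u)-\tau(x))$. This proves the first claim. For the second, let
$x\in Y\cap\R_{>0}^s$. Taking absolute values in \eqref{theta} shows that
$\log(x_j/y_j)$ is an affine function of $m_j$. Since $\tau(u)=\tau(y)$, it follows that
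\[
\frac{\Lambda_u(x)-\Lambda_u(y)}{u_+}=\sum_j y_j\log\frac{x_j}{y_j}
\le\sum_j(x_j-y_j)=0,
\]
with equality only for $x=y$.
\end{proof}

\subsection{Horn Matrices}
A \emph{Horn matrix} is an integer matrix $H=(H_{kj})$ with $s$ columns, each of sum
zero. It is \emph{minimal} if any two of its rows are linearly independent. Together
with nonzero constants $d_1,\dots,d_s$, it defines a rational map $\mathcal H$ with
components
\[
\mathcal H_j(u)=d_j\prod_k\big((Hu)_k\big)^{H_{kj}}.
\]
When $\mathcal H$ maps $\C^s$ dominantly to $Y$, it is called the \emph{Horn
parametrization} of $Y$.

\begin{remark}
There is at most one such map when the ML degree is one (compare \cite{huh}). Indeed,
$\sum_j u_j\,\mathrm d\log\mathcal H_j=\mathrm d\sum_k(Hu)_k=0$, and a dominant map is
a submersion at a general $u$. So $\mathcal H(u)$ is the critical point of $\Lambda_u$.
\end{remark}

\section{The Theorem of Clarke and Cox}
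\label{mainsection}

The statement involves the $(r+1)\times s$ matrix
\begin{equation}
\label{Hdef}
H=\begin{bmatrix}
h_1(m_1)&\cdots&h_1(m_s)\\
\vdots&&\vdots\\
h_r(m_1)&\cdots&h_r(m_s)\\
-a_P&\cdots&-a_P
\end{bmatrix}.
\end{equation}

\begin{theorem}[{\cite[Thm.~7.2]{CC}}]
\label{main}
Given a $d$-dimensional lattice polytope $P\subseteq\R^d$ with positive weights $w$,
these two conditions are equivalent:
\begin{enumerate}
\item $P$ has strict linear precision for $w$.
\item $n_P=0$ and $\beta_w$ is a nonzero constant $c$.
\end{enumerate}
They have the following consequences:
\begin{itemize}
\item[(a)] The ML degree of $Y_{\A,w}$ is one.
\item[(b)] The matrix \eqref{Hdef} is a minimal Horn matrix. With the constants
$d_j=(w_j/c)(-a_P)^{a_P}$, it gives the Horn parametrization $\mathcal H$ of
$Y_{\A,w}$.
\item[(c)] For general $u$, the critical point of $\Lambda_u$ is $\mathcal H(u)$. For
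every $u\in\R_{>0}^s$, the ML estimate is $L(u)=\mathcal H(u)$.
\end{itemize}
For smooth $X_P$, they are also equivalent to
\begin{enumerate}
\item[(3)] $\muq=\muw$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Proposition~\ref{gradient} with $v=0$ gives
$\nabla\beta_w=\beta_w\,n_P$ on $P^\circ$, hence as an identity of polynomials.
Differentiation lowers the degree of the nonzero polynomial $\beta_w$, so $n_P=0$.
Then $\nabla\beta_w=0$, and $\beta_w$ is constant.

\smallskip

(2) $\Rightarrow$ (1): Let $p\in P^\circ$. Pairing the identity of
Proposition~\ref{gradient} with $v=K_w(p)-p$ gives
\[
0=\sum_i\frac{\langle v,n_i\rangle^2}{h_i(p)}.
\]
The $h_i(p)$ are positive and the $n_i$ span $\R^d$, so $v=0$. By continuity, $K_w$ is
the identity on all of $P$.

\smallskip

(a): By (1) and (2), $b=(b_1,\dots,b_s)$ is a polynomial map satisfying
\begin{equation}
\label{identities}
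\sum_j b_j(p)=1,\qquad \sum_j b_j(p)\,m_j=p
\end{equation}
on $P$, and therefore on $\C^d$. Thus $\tau\circ b$ is the identity. Let
$U\subseteq\C^d$ be the set where no $h_i$ vanishes. For $p\in U$ and
$t=\pi(h_1(p),\dots,h_r(p))$, we have $\beta_j(p)=t^{m_j}\prod_i h_i(p)^{a_i}$, so that
$b(p)\in Y$. Since $b$ is injective and $Y$ is irreducible of dimension $d$, the set
$b(U)$ is Zariski dense in $Y$. The equation $b(\tau(x))=x$ holds on $b(U)$, and hence
on $Y$.

So for $p\in U$, the only $x\in Y$ with $\tau(x)=p$ is $b(p)$. A general $u$ has
$\tau(u)\in U$, and then Lemma~\ref{likelihood} says that $b(\tau(u))$ is the only
critical point of $\Lambda_u$.

\smallskip

(b): Since $n_P=0$, the function $\sum_i h_i$ is the constant $a_P$, which is therefore
positive. Hence the columns of $H$ have sum zero. The rows list the values on $\A$ of
the affine functions $h_1,\dots,h_r,-a_P$. These are nonzero and have distinct zero
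sets, and $\A$ spans $\R^d$ affinely, so $H$ is minimal. For $p=\tau(u)$, the entries
of $Hu$ are $u_+h_1(p),\dots,u_+h_r(p)$ and $-a_Pu_+$. Thus
\[
\mathcal H_j(u)=\frac{w_j}{c}\,u_+^{-a_P}\prod_i\big(u_+h_i(p)\big)^{h_i(m_j)}=b_j(p).
\]
So $\mathcal H=b\circ\tau$, and this map is dominant because it is the identity on $Y$.

\smallskip

(c): We saw in (a) that $\mathcal H(u)=b(\tau(u))$ is the critical point whenever
$\tau(u)\in U$. If $u$ is positive, then $\tau(u)\in P^\circ\subseteq U$ and
$b(\tau(u))$ is positive, so it equals $L(u)$ by Lemma~\ref{likelihood}.

\smallskip

(2) $\Leftrightarrow$ (3): As $\muq$ maps onto $P$, Lemma~\ref{moment} shows that (3)
holds if and only if $K_{\mathbf w}$ is the identity. By what we have proved, this
means that $n_P=0$ and $\beta_{\mathbf w}$ is a nonzero constant. That is (2), because
$\mathbf w=w$ when $n_P=0$.
\end{proof}

\section{B\'ezier Simploids}
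\label{simploidsection}

The identities \eqref{identities} remain true outside $P$, and this is enough to
determine $P$. Let $\Delta_q=\mathrm{Conv}(0,e_1,\dots,e_q)$. We call $P$ a
\emph{B\'ezier simploid} if an affine automorphism of $\Z^d$ carries it to a product
$k_1\Delta_{q_1}\times\cdots\times k_\ell\Delta_{q_\ell}$. Such automorphisms preserve
the lattice distances $h_i$, and hence strict linear precision. The following result
proves \cite[Conj.~4.8]{CC} and also identifies the weights.

\begin{theorem}
\label{simploid}
The polytope $P$ has strict linear precision for $w$ if and only if $P$ is a B\'ezier
simploid and $w_j\prod_i h_i(m_j)!$ is independent of $j$.
\end{theorem}

\begin{proof}
In Steps 1 and 2 we assume strict linear precision. By Theorem~\ref{main}, $n_P=0$ and
the polynomials $b_j=w_j\beta_j/c$ satisfy \eqref{identities}.

\smallskip

\emph{Step 1: Each vertex lies on exactly $d$ facets, whose normals are a basis of
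$\Z^d$.} Move the vertex to the origin and let $I=\{i\mid a_i=0\}$. The $n_i$ with
$i\in I$ span $\R^d$, so $|I|\ge d$. The polynomial $b_j$ vanishes at the origin to
order
\[
\nu_j=\sum_{i\in I}\langle m_j,n_i\rangle.
\]
This is a sum of nonnegative integers, and it is zero only when $m_j=0$. Comparing
linear terms in $\sum_j b_j(p)\,m_j=p$ shows that the $m_j$ with $\nu_j=1$ span $\R^d$.
Choose a basis $e_1,\dots,e_d$ among them.

Each row of the $d\times|I|$ matrix $(\langle e_k,n_i\rangle)$ has one entry equal to
$1$ and the others zero. No column is zero, since the $e_k$ span $\R^d$. So $|I|=d$ and
this is a permutation matrix. The $e_k$ and the $n_i$, $i\in I$, are thus dual bases
made of integer vectors, and both are bases of $\Z^d$.

\smallskip

\emph{Step 2: $P$ is a B\'ezier simploid.} By Step 1, we may assume that $h_k(p)=p_k$
for $k\le d$ and that $a_i>0$ for $i>d$. Fix $k\le d$. The axis $\R e_k$ meets $P$ in
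an edge, which joins $0$ to another vertex $v$.

Suppose that $i>d$ and $\langle e_k,n_i\rangle\ne0$, and let $p\ne0$ be the point of
the axis where $h_i$ vanishes. Since $\sum_j b_j(p)=1$, some $\beta_j(p)$ is nonzero.
Every $h_l$ that vanishes at $p$ must then vanish at $m_j$. These functions include
$h_i$ and the coordinates other than $p_k$, so $p$ is their only common zero. It
follows that $p=m_j$ lies in $P$ and is a vertex. Hence $p=v$, and the $i$th facet
contains $v$.

Now $v$ lies on exactly $d$ facets, and $d-1$ of them have index at most $d$. So at most
one $i>d$ has $\langle e_k,n_i\rangle\ne0$. Since $\langle e_k,n_P\rangle=0$, there is
exactly one, and it has $\langle e_k,n_i\rangle=-1$. As this holds for every $k$, there
is a partition $S_{d+1},\dots,S_r$ of $\{1,\dots,d\}$ such that
\[
h_i(p)=a_i-\sum_{k\in S_i}p_k\quad\text{for } i>d.
\]
Thus $P=\prod_{i>d}a_i\Delta_{|S_i|}$.

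\smallskip

\emph{Step 3: The weights.} Let $P$ be any product of this form. Then $n_P=0$, so by
Theorem~\ref{main} we only have to find the $w$ for which $\beta_w$ is constant. As in
\cite[Exs.~4.5 and 4.6]{CC}, the multinomial theorem gives
\[
\sum_j\frac{\beta_j(p)}{\prod_i h_i(m_j)!}
=\prod_{i>d}\frac{\big(h_i(p)+\sum_{k\in S_i}p_k\big)^{a_i}}{a_i!}
=\prod_{i>d}\frac{a_i^{a_i}}{a_i!}.
\]
The part of $\beta_j$ of lowest degree is a nonzero multiple of the monomial $p^{m_j}$,
so the $\beta_j$ are linearly independent. Therefore $\beta_w$ is constant exactly when
$w$ is proportional to $(1/\prod_i h_i(m_j)!)_j$.
\end{proof}

\subsection{Final Thoughts}
Together, Theorems~\ref{main} and~\ref{simploid} answer the question that motivated
\cite{CC}. The quotient moment map of a smooth $X_P$ is a weighted Fubini-Study moment
map exactly when $P$ is a B\'ezier simploid. In that case $X_P$ is a product of
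projective spaces, and the weights are products of multinomial coefficients, up to a
common factor.

\end{document}
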